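# Sharp threshold for extended Bloch-like excitons in two-dimensional disordered Frenkel lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A comparison of level spacing and effective disorder suggests that the states at the top of the band of a two-dimensional dipolar Frenkel lattice keep their plane-wave character at every size. For weak box disorder of width $\Delta$ and coupling $J$, we prove that they keep it up to the lateral size $N_*=\exp(24\pi^3J^2/\Delta^2)$, and that the constant in the exponent is sharp. At size $N_*^t$ with $t<1$, the levels at the shifted band edge are the clean levels compressed by the factor $Z=(1-t)^{1/4}$, and the eigenstates are extended with plane-wave weight $Z$. For $t\ge1$ no eigenstate carries a finite fraction of the oscillator strength. We also determine the absorption line shape on a logarithmic energy scale.

*Keywords*: Frenkel excitons, Anderson localization, superradiance, marginal disorder

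A basic question about a disordered solid is whether any of its Bloch waves survive. For short-range coupling in two dimensions (2D), scaling theory predicts that none do [1], and a proof of pure point spectrum has been announced for the nearest-neighbor model [2]. For summable power-law couplings, localization is known at strong disorder [3]. Rodríguez *et al.* [4] noticed that, with dipolar coupling, the level spacing at the top of the 2D band and the effective disorder both scale as $1/N$. They concluded, with numerical support, that these states remain unmixed and extended at every size. One-loop renormalization later indicated that the disorder grows logarithmically with the length scale [5,6]. Such calculations omit rare fluctuations, which put additional levels in the same energy range [7,8].

The closest rigorous results concern the Green's function of an analogous marginal model, the four-dimensional Laplacian with white noise. Gabriel and Rosati [9] summed its order-by-order limits up to a critical coupling. Deng and Shen [10] proved convergence at sufficiently small coupling and left open whether a threshold exists.

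In this work we treat the model of Ref. [4] nonperturbatively on both sides of its threshold, and we obtain the individual eigenstates. The size $N_*$ and the exponent $1/4$ agree with the one-loop flow of Refs. [5,6]. Our contribution is to prove that they govern the actual spectrum throughout the subcritical range, and that the superradiant state disappears beyond it. The proof combines a flow equation of Polchinski's type [11], multiscale induction [12] and a concentration argument in the spirit of Lions [13].

We consider the Frenkel Hamiltonian on an $N\times N$ torus,

$$\mathcal H=\sum_n\epsilon_n|n\rangle\langle n|+\sum_{n\ne m}\frac{J}{|n-m|^3}|n\rangle\langle m|,\qquad J>0,\tag{1}$$

with couplings summed over periodic images. The $\epsilon_n$ are independent and uniform on $[-\Delta/2,\Delta/2]$. Without disorder the eigenstates are the normalized plane waves $e_K$, with $K=2\pi k/N$ and energies $E_K=E_0-2\pi J|K|+O(K^2)$.

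Let $\mathcal E_\nu,\psi_\nu$ be the eigenvalues and normalized eigenstates of (1). The fraction of the oscillator strength carried by $\psi_\nu$ is $F_\nu=|\langle e_0,\psi_\nu\rangle|^2$. Put

$$N_*=\exp(24\pi^3J^2/\Delta^2).$$

**Theorem.** *Let $\Delta/J\to0$ and $\ln N/\ln N_*\to t\in(0,\infty]$. There is a nonrandom energy $\mathcal E_*(\Delta,N)$ such that the following limits hold in probability.*

*(i) Let $t<1$ and $Z=(1-t)^{1/4}$. The numbers $N(\mathcal E_*-\mathcal E_\nu)/4\pi^2J$ converge, locally and with multiplicities, to the numbers $Z|k|$, $k\in\mathbb Z^2$. An eigenstate with limit $Z|k|$ has weight $Z+o(1)$ on the plane waves with $|K|=2\pi|k|/N$. The state $\psi$ with $k=0$ fills the lattice uniformly: $\sum_n\chi(n/N)|\psi(n)|^2\to\int\chi$ for every continuous $\chi$ on the unit torus.*

*(ii) For $0<s<\min(t,1)$, the sum of $F_\nu$ over $|\mathcal E_\nu-\mathcal E_*|\le JN_*^{-s}$ tends to $(1-s)^{1/4}$.*

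*(iii) The largest $F_\nu$ tends to $(1-t)^{1/4}$ if $t<1$, and to $0$ if $t\ge1$.*

The case $t=\infty$ includes taking the thermodynamic limit first.

We begin with the qualitative picture. Write

$$H=\frac{E_0-\mathcal H}{2\pi J}=\omega+\sigma V,\qquad \sigma^2=\frac{\Delta^2}{48\pi^2J^2},\qquad N_*=e^{\pi/2\sigma^2}.$$

Here $V_n$ is uniform on $[-\sqrt3,\sqrt3]$, and $\omega(K)=\sum_{x\neq0}j(x)(1-\cos K\cdot x)$ with $j(x)=1/(2\pi|x|^3)$. At length $L$ the disorder variance and the plane-wave weight will be

$$\sigma_L^2=\frac{\sigma^2}{1-t_L},\qquad Z_L=(1-t_L)^{1/4},\qquad t_L=\frac{\ln L}{\ln N_*}.$$

A well needs squared $L^2$ norm at least $\pi$ to bind a state. Such a well of radius $r$ has probability about $e^{-\pi/2\sigma_r^2}=r/N_*$, so a sample with $t>1/2$ should contain many of them. However, a well disturbs the scale $L$ only if its level lies within $1/L$ of the edge, which costs a further factor $r/L$. Since there are $(L/r)^2$ positions, the total probability is $L/N_*$ for every $r$. The wells are therefore harmless until $\sigma_L$ itself diverges.

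We now prove this. Three known results will be used.

* The sharp Hardy–Littlewood–Sobolev inequality [14]: convolution with $1/(2\pi|x|)$ has norm $\pi^{-1/2}$ from $L^{4/3}(\mathbb R^2)$ to $L^4(\mathbb R^2)$.
* Spectral averaging [15]: for self-adjoint $H$, a vector $e$ supported in $S$, and $\operatorname{Im}z>0$, one has $\int\operatorname{Im}\langle e,(H+s1_S-z)^{-1}e\rangle\,ds\le\pi\|e\|^2$.
* A cumulant bound [16]: if $X$ is a sum of $n$ real variables bounded by $a$, with a dependency graph of degree less than $D$, its $k$th cumulant is at most $n(2D)^{k-1}k^{k-2}a^k$ in modulus.

For bounded $D$ and small $sa$, the last result gives

$$\ln\mathbb E\,e^{s(X-\mathbb EX)}=\tfrac12s^2\operatorname{Var}X+O(n|sa|^3).\tag{2}$$

Fix $t_0\in(0,1)$ and consider scales $1\le L\le N_*^{t_0}$. Set

$$\theta=(1-t_0)/4,\qquad\delta=\theta/100,\qquad\lambda=\ln(1/\sigma),\qquad R=\lambda^2.$$

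Constants may depend on $t_0$ but never on the scale, and $\sigma$ is sufficiently small. We write $X\lesssim Y$ or $X=O^*(Y)$ if $|X|\le e^{C\sqrt\lambda}Y$. This absorbs powers of $R$ and costs less than any power of $\sigma$. *Negligible* means smaller than every power of $\sigma$.

We remove the long jumps and restore them gradually. Let $\vartheta$ be smooth, radial and nonincreasing, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. Define

$$j_L(x)=j(x)\vartheta(x/L),\qquad\omega_L=\sum_xj(x)-j_L,\qquad g_L=\omega_L^{-1},\qquad H_L=\omega_L+\sigma V.$$

One letter denotes a convolution operator, its kernel and its symbol. A dot means $L\partial_L$, and $\nabla$ in space is the lattice gradient. For $\ell\le L$ put $\Gamma=g_L-g_\ell$ and $\mathcal A=g_\ell(j_L-j_\ell)$. Then

$$\begin{gathered}\omega_L(K)\asymp|K|+1/L,\qquad|\partial_K\omega_L|\le C,\qquad\sum_xg_L(x)e^{c|x|/L}\le CL,\\ 0\le\Gamma(x)\le g_\infty(x)=\frac1{2\pi|x|}+O(|x|^{-2}),\\ |\nabla^k\Gamma(x)|\le\frac{C_ke^{-c|x|/L}}{(\ell+|x|)^{1+k}},\qquad|\nabla^k\mathcal A(x)|\le\frac{C_k\ell^{1-k}}{(\ell+|x|)^3}.\end{gathered}\tag{3}$$

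Indeed, Poisson summation shows that $\omega(K)-|K|$ is smooth near $0$ and that $\omega$ is smooth elsewhere. This gives the symbol bounds and the form of $g_\infty$. The expansion of $g_L$ in powers of $j_L$ gives positivity and monotonicity. It also gives the exponential moment, since $\sum j_L(x)(\cosh a\cdot x-1)\le Ca^2L$ for $|a|\le1/L$. The last line follows by putting the derivatives on $j$, in $\mathcal A$ and in $\dot g_L=g_L^2\,\dot j_L$.

Let $\|\cdot\|$ be the $\ell^2$ norm, and set

$$\|v\|_L=\sum_{k\le2}L^k\|\nabla^kv\|,\qquad\|T\|_L=\sup_{\|v\|_L=\|v'\|_L=1}|\langle v,Tv'\rangle|.$$

Both $\|v\|_\infty$ and $\|\omega_Lv\|$ are at most $C\|v\|_L/L$. With $U=\sigma V-z$ and $G_L=(H_L-z)^{-1}$, the effective disorder is

$$T_L(z)=\omega_L-\omega_LG_L\omega_L=U(1+g_LU)^{-1},\qquad\dot T_L=-T_L\dot g_LT_L.\tag{4}$$

An *$L$-torus* is one with side between $10RL$ and $R^2L$. Given a real $z_L$ and a constant $\Lambda$, call it *$u$-good* if

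$$\|G_L(z_L)\|\le\Lambda L,\qquad\Big\|T_L(z)+\frac{z-z_L}{Z_L}\Big\|_L\le\frac uL\quad\text{for all complex }z\text{ with }|z-z_L|\le\frac{Ru}L.$$

On such a torus, Cauchy's estimate shows that $W_L=G_L(z_L)\omega_L$ satisfies

$$\|W_L^*W_L-Z_L^{-1}\|_L=\|T_L'(z_L)+Z_L^{-1}\|_L\le1/R.\tag{5}$$

**Proposition.** *There are $\Lambda$ and real numbers $z_L$, with $z_1=0$ and $|z_L-z_\ell|\le\sigma^{3/2}/\ell$ for $\ell\le L$, such that on every $L$-torus and for $R^4\sigma\le u\le\sigma^\delta$,*

$$\mathbb P(\text{not }u\text{-good})\le\exp(-u^2/R^6\sigma^2),\tag{A}$$

$$\mathbb P\big(|\langle v,T_L(z_L)1\rangle|>u\big)\le\exp\big(-(1-\delta)u^2/2\sigma_L^2\big).\tag{B}$$

*In (B), $v$ is any real function with $\|v\|\le1$ and $\|v\|_L\le2$.*

The proof is by induction over dyadic ranges of $L$, through five lemmas.

Let $\ell$ be a scale already treated. Divide the lattice into cells with sides between $R\ell$ and $2R\ell$, labelled by their centers $b$. Smoothing their indicators over a distance $R\ell/2$ gives a partition of unity $\chi_b$. Let $\mathbb T_b$ be the square of side $\lceil20R\ell\rceil$ about $b$, made periodic, with operators $G^b,T^b$ at scale $\ell$. Let $\tilde\chi_b$ be a smooth cutoff, equal to $1$ within $6R\ell$ of $b$ and to $0$ beyond $8R\ell$. A subscript $b$ restricts a norm to $\mathbb T_b$.

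Let $u_b$ be the least number of the form $2^kR^4\sigma\le\sigma^{2\delta}$, $k\ge0$, for which $\mathbb T_b$ is $u_b$-good. The cell is *typical* if $k=0$. If no such number exists, the cell is *bad* and $u_b=1$. Among any $\sigma^{-C}$ cells, all are typical except with negligible probability. Moreover, for $u\ge\sigma$,

$$\begin{gathered}\mathbb P(\text{some cell is bad})\le e^{-\sigma^{-2+5\delta}},\qquad\mathbb P(\text{more than }\sigma^{-6\delta}\text{ are bad})\le N_*^{-10},\\ \mathbb P\Big({\sum}'u_b^2>CR^6u^2\Big)\le e^{-u^2/\sigma^2}.\end{gathered}\tag{6}$$

The prime selects the cells that are neither typical nor bad. These bounds follow from (A), because the cells split into boundedly many families of independent cells. For the last one, note that each summand $X_b$ has $\mathbb E\exp(X_b/8R^6\sigma^2)=1+\text{negligible}$.

Suppose now that $(H_L-z)\psi=\omega_L\varphi+f$, where $L\ge\ell$ and $|z-z_\ell|\le R\sigma/\ell$. Introduce the source and the smoothed field

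$$\mu=U\psi-f,\qquad\Phi=\psi+g_\ell\mu=\varphi-\Gamma\mu=\mathcal A\psi+(1-\mathcal A)\varphi.\tag{7}$$

Put $n_b=\|\psi\|_b+\|\Phi\|_{\ell,b}$ and $q_b=u_bn_b+\ell\|f\|_b$.

**Lemma 1.** *On a cell that is not bad, with $\varepsilon$ negligible and constants independent of $\Lambda$,*

$$|\langle\chi_bv,\mu-T^b\tilde\chi_b\Phi\rangle|\le C\|v\|_{\ell,b}(\|f\|_b+\varepsilon n_b/\ell),\tag{8}$$

$$\|\chi_b\psi\|\le C\|\Phi\|_{\ell,b}+C\Lambda\ell\|f\|_b+\varepsilon n_b.\tag{9}$$

*On every cell,*

$$|\langle\chi_bv,\mu\rangle|\lesssim\ell^{-1}\|v\|_{\ell,b}\,q_b.\tag{10}$$

*Proof.* We have $(H_\ell-z)\psi=\omega_\ell\Phi+f$. Thus $\psi-G^b(\omega_\ell\tilde\chi_b\Phi+\tilde\chi_bf)$ solves the homogeneous equation within $5R\ell$ of $b$.

Since $\omega_\ell$ has a Lipschitz symbol, $\|[\omega_\ell,e^{ip\cdot x}]\|\le C|p|$. A product of one-dimensional cutoffs with transition width $h$ therefore has commutator at most $C/h$. As $\|G^b\|\le2\Lambda\ell$, the norm of a homogeneous solution halves each time the square is shrunk by $C\Lambda\ell$. Near the support of $\chi_b$ it is reduced by $e^{-cR/\Lambda}$, which is negligible.

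Now (8) and (9) follow from $\mu=\omega_\ell(\Phi-\psi)$ and (5). That identity also gives (10) on bad cells, and (8) gives it on the others. ∎

We next follow the mean and variance of the effective disorder. Define

$$\tilde T_L=\sum_{b\text{ typical}}\chi_bT^b\tilde\chi_b,$$

with cells at scale $L$, on a torus of side $M$ between $100RL$ and $\sigma^{-10}L$. If all cells are typical, Lemma 1 with $\ell=L$ shows that $\|G_L\|\le C\Lambda L$ and that $L\|T_L-\tilde T_L\|_L$ is negligible.

Up to negligible errors, the cumulants of $\tilde T_L$ are therefore translation invariant. The joint cumulant of $n$ elements $\langle e^{iK_i\cdot x},\tilde T_Le^{iK_i'\cdot x}\rangle$ vanishes unless momentum is conserved, and then we call it $M^2c_n$. Each cell term is $O^*(\sigma L)$, with a factor $(1+L|K|)^2$ per momentum, and is independent of all but boundedly many others. Hence $c_n$ is independent of $M$, extends to continuous momenta, is analytic in $z$, and satisfies

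$$|\partial_K^\alpha c_n|\lesssim\sigma^nL^{n-2+|\alpha|}\prod_i(1+L|K_i|)^2(1+L|K_i'|)^2.\tag{11}$$

The function $c_1$ is even because $T_L$ is symmetric. Let $m_L(z)$ and $D_L(z)$ be $c_1$ and $c_2$ at zero momenta.

**Lemma 2.** *If the Proposition holds up to scale $L$, then for $|z-z_L|\le\sigma/L$,*

$$\partial_zm_L=-Z_L^{-1}+O(\sigma^{1/2}),\qquad D_L=\sigma_L^2\big(1+O(\sigma^{1/2})\big),\qquad|\dot m_L|\lesssim\sigma^2/L.$$

*Proof.* Insert (4) into a cumulant. One element $(K,K')$ splits into $(K,q)$ and $(q,K')$, and the rule for cumulants of products gives

$$\dot c_n=-\sum\int_q\dot g(q)\,c_{n+1}-\sum c_a\,\dot g(q)\,c_{n+1-a},\qquad\int_q=\int\frac{d^2q}{(2\pi)^2}.\tag{12}$$

Both sums run over the element that splits. The second also runs over the ways of sharing the other elements between its two halves, with $q$ fixed by momentum conservation.

We use (12) integrated over dyadic intervals. On each interval the Neumann series for $T_L(1+(g_{L'}-g_L)T_L)^{-1}$ controls every $T_{L'}$ on a single event. Taking $M\simeq\sigma^{-10}L$ makes the errors from truncation and from momentum sums $O^*(\sigma^{10})$ in units of $L$. Fixed powers of $1+L|K|$ are left implicit, since $\dot g$ decays faster than any power.

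By (11), $\dot c_n=O^*(\sigma^{n+1}L^{n-2})$. This proves the last claim. Since $T_1=U/(1+U/\omega_1)$ is explicit, this bound and Cauchy's estimate also prove the other claims for $L\le\sigma^{-4}$, with relative errors $O^*(\sigma)$. Integration from $\sigma L$ to $L$ improves (11) to

$$c_3=O^*(\sigma^4L),\qquad c_4=O^*(\sigma^5L^2)\qquad(L\ge1/\sigma).$$

Now let $L>\sigma^{-4}$, $\ell=\sigma^3L$ and $|z-z_L|\le3\sigma/L$. Put $D_0=D_\ell(z_L)$ and $m=m_L(z)$. At scale $\ell$, (11) and Cauchy's estimate give $c_2=D_0+O^*(\sigma^5)$, and evenness gives $c_1(K)-c_1(0)=O^*(\sigma\ell K^2)$. Also $\dot c_1(K)-\dot c_1(0)=O^*(\sigma^2|K|)$. At every scale $L'\in[\ell,L]$ we thus have

$$c_1=m+O^*(\sigma^2/L'),\qquad c_2=D_0+O^*(\sigma^3).$$

Substituting in (12) and integrating from $\ell$ to $L$,

$$c_2=D_0-D_0m\sum_{4\text{ momenta}}g_L(K)+O^*(\sigma^4),\qquad c_3=-D_0^2\sum_{6\text{ splittings}}g_L(q)+O^*(\sigma^5L).$$

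For the elements $(0,q),(q,0),(0,0)$ the last sum is $4g_L(q)+2g_0$, where $g_0=1/\omega_L(0)$. With $I_k=\int_qg_L^k$, (12) at zero momenta becomes

$$\dot m=-\dot g_0m^2-D_0(1-2g_0m)\dot I_1+D_0m\dot I_2+O^*(\sigma^4/L),$$

$$\dot D=-4\dot g_0mD+4D_0^2g_0\dot I_1+4D_0^2\dot I_2+O^*(\sigma^5).$$

In the variables $\Sigma=m/(1-g_0m)$ and $\gamma=D/(1-g_0m)^4$, the terms containing $g_0$ cancel:

$$\dot\Sigma=-D_0\dot I_1+D_0\Sigma\dot I_2+O^*(\sigma^4/L),\qquad\dot\gamma=4\gamma^2\dot I_2+O^*(\sigma^5).$$

Because $D_0$ does not depend on $z$, Cauchy's estimate gives $\partial_z\dot\Sigma=\gamma\dot I_2\,\partial_z\Sigma+O^*(\sigma^3)$ for $|z-z_L|\le2\sigma/L$.

Finally, $I_2=(\ln L)/2\pi+O(1)$ and $\ln L\le C\sigma^{-2}$. Integration yields $\gamma=\sigma^2/(1-t_L)$ and $\partial_z\Sigma=-(1-t_L)^{-1/4}$, with relative errors $O^*(\sigma)$. ∎

This lemma fixes the band edge. Put $z_L=0$ for $L\le2$. For $2^k<L\le2^{k+1}$, let $z_L$ be the real zero of $m_{2^k}$ near $z_{2^k}$. Inductively, this zero exists at distance $O^*(\sigma^22^{-k})$, and $|m_\ell(z_\ell)|\lesssim\sigma^2/\ell$. The required bound on $|z_L-z_\ell|$ follows.

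We turn to the rare wells. Take $\sigma^{-1/2}\le r\le L$ and a point $x$ of an $L$-torus. Set

$$\ell=\sigma^{1/2}r,\qquad L_1=\min(L,R^4r),\qquad\mathcal B=B(x,RL_1).$$

Extend all functions periodically and use square cells of side $d=\lceil R\ell\rceil$. The *charge* of a cell is $w_b=d^{-1}\langle\chi_b,T^b(z_\ell)\tilde\chi_b\rangle$, with $w_b=0$ on bad cells.

Call $(x,r)$ a *well* if $\sum_{b\in\mathcal B}w_b^2>(1-\delta)\pi$. Call it *sparse* if $\sum_{b\in2\mathcal B}u_b^2\le\sigma^{-7\delta}$. By (6), sparseness fails with probability at most $2N_*^{-10}$.

**Lemma 3.** *The probability that $(x,r)$ is a well is at most $rN_*^{-1+5\delta}$.*

*Proof.* Group the cells into blocks of $\lceil\lambda\rceil\times\lceil\lambda\rceil$ cells, separated by corridors 30 cells wide. For one of the $O(\lambda^2)$ translates of this pattern, the corridors carry at most a fraction $C/\lambda$ of $\sum w_b^2$. For a fixed translate, the block sums $Y^2=\sum w_b^2$ are independent, and $Y\lesssim\sigma^{2\delta}$.

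Enclose a block and its squares $\mathbb T_b$ in an $\ell$-torus. If that torus is $\sigma^\delta$-good, (8) identifies the nonzero charges with $d^{-1}\langle\chi_b,T_\ell1\rangle$, up to negligible errors. Apply (B) to $v=d^{-1}\sum h_b\chi_b$, with $h$ in a net of $e^{CR}$ unit vectors. Together with (A), this gives

$$\mathbb P(Y>u)\le\exp\big(-(1-2\delta)u^2/2\sigma_\ell^2\big)\qquad(u\ge2R^4\sigma).$$

Hence $\mathbb E\exp((1-3\delta)Y^2/2\sigma_\ell^2)\le e^{CR^8}$. There are $O^*(1/\sigma)$ blocks, so the product of these expectations is $N_*^{o(1)}$. Markov's inequality and $e^{-\pi/2\sigma_\ell^2}=\ell/N_*$ finish the proof. ∎

The next lemma shows that a solution can concentrate only at a well.

**Lemma 4.** *Let $(x,r)$ be sparse, and let $\Theta=e^{C_0\sqrt\lambda}$ with $C_0$ large. Suppose $(H_L-z_\ell)\psi=f$ and that, for all $y$ and $1\le s\le L$,*

$$\|\psi\|_{B(x,r)}=1,\qquad\|\psi\|_{B(y,s)}\le C(s/r)^\theta,\qquad\|f\|_{B(y,r)}\le1/(\Theta r).$$

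*Then $|\mathcal A\psi(b)|\ge c/r$ at some cell center $b\in B(x,2r)$, and $(x,r)$ is a well.*

*Proof.* Put $\varphi=g_{L_1}(j_L-j_{L_1})\psi$, which vanishes if $L_1=L$. By (3),

$$L_1^k\|\nabla^k\varphi\|_\infty\le C_kR^{4(\theta-1)}/r.\tag{13}$$

Then $(H_{L_1}-z_\ell)\psi=\omega_{L_1}\varphi+f$. We apply Lemma 1 to this equation, for which $\Gamma=g_{L_1}-g_\ell$ and $\Phi=g_\ell(j_L-j_\ell)\psi=\mathcal A\psi$.

The hypotheses give $n_b\lesssim\sigma^{\theta/2}$, so $\|q\|_{\ell^2(2\mathcal B)}\lesssim\sigma^{\theta/2-4\delta}$. By (3), (7) and (10), the oscillation $o_b=\|\Phi-\Phi(b)\|_{\ell,b}$ obeys, for $b\in\mathcal B$,

$$o_b\lesssim\sum_{b'\in2\mathcal B}\frac{q_{b'}}{(1+|b-b'|/d)^2}+\frac{\ell^2}{r^2},\qquad\text{so}\qquad\|o\|_2\lesssim\sigma^{\theta/2-4\delta}.\tag{14}$$

On $\mathcal B$ define $P_b=d\,|\Phi(b)|\exp(-|b-x|/R^{1/4}L_1)$. The bad cells carry $o(1)$ of the norm of $\psi$. Thus (9) and (14) give

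$$\|P\|_{\ell^2(B(x,2r))}\ge c,\tag{15}$$

which proves the first claim.

For the second, write $\langle\chi_b,\mu\rangle=d\,w_b\Phi(b)+\nu_b$. By (8), $|\nu_b|\lesssim u_bo_b+\ell\|f\|_b+\varepsilon$ on cells that are not bad. On bad cells $|\nu_b|\lesssim q_b$.

In $\Phi=\varphi-\Gamma\mu$, replace $\Gamma$ on each cell by its central value. The error in $P$ is bounded as in (14). The exponential weight makes the sources outside $\mathcal B$ negligible. By (3), it changes the bound $\Gamma\le g_\infty$ only by a factor $1+o(1)$. Measuring distances in units of $d$, we obtain

$$P\le\mathsf k(|w|P+|\nu|)+P^0+\rho,\qquad\mathsf k(b)=\frac{1+\delta/8}{2\pi(|b|+2)},\tag{16}$$

where $P^0_b=d|\varphi(b)|$ and $\|\nu\|_1+\|\rho\|_2\lesssim\sigma^{\theta/4}+1/\Theta$. The excess of $d\,\Gamma$ over $\mathsf k$ is $O^*((1+|b|)^{-2})$, and its contribution is included in $\rho$.

Suppose that $(x,r)$ is not a well. The sharp inequality [14], applied to step functions, shows that $\mathsf k|w|$ has norm at most $1-\delta/4$ on $\ell^4$. Let $h\ge0$ be a unit vector on the cells of $B(x,2r)$, and put $\zeta=\sum_{n\ge0}(\mathsf k|w|)^n\mathsf kh$. Then $\|\zeta\|_4\le C(r/d)^{1/2}$.

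We also need $\|\zeta\|_\infty\lesssim1$. About any cell take balls $B_i$ of radius $2^i$, with $0\le i\le C\lambda$. Set $M_i=2^{-i/2}\|\zeta\|_{\ell^4(B_i)}$ and $a_i=\|w\|_{\ell^2(B_i\setminus B_{i-1})}$. In the equation $\zeta=\mathsf kh+\mathsf k|w|\zeta$ we have $\|\mathsf kh\|_\infty\le C\sqrt\lambda$. Using the $\ell^4$ bound inside $B_i$ and Hölder's inequality on the distant annuli,

$$M_i\le C\sqrt\lambda+(1-\delta/4)M_i+C\sum_{i'>i}a_{i'}M_{i'}.$$

Since $\sum a_i\le C\sqrt\lambda$, Gronwall's inequality gives $M_0\le e^{C\sqrt\lambda}$.

Iterating (16) and pairing with $h$ gives

$$\langle h,P\rangle\le\langle\zeta,|\nu|\rangle+\langle h+|w|\zeta,\rho\rangle+\|h+|w|\zeta\|_{4/3}\|P^0\|_4.$$

The first two terms are $o(1)$ if $C_0$ is large. By (13), the third is at most $CR^{5/2+4(\theta-1)}\le CR^{-1/2}$. This contradicts (15). ∎

**Lemma 5.** *On an $L$-torus, except with probability $N_*^{-\theta}$,*

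$$\|1_{B(y,s)}G_L(z)\|\lesssim L(s/L)^\theta$$

*for all $y$, $1\le s\le L$ and $|z-z_L|\le R\sigma^\delta/L$. In particular $\|G_L(z)\|\lesssim L$.*

*Proof.* By the resolvent identity, it suffices to treat $z=z_L+i\eta$ with $\eta=\sigma/L$. Maximize $r^{-\theta}\|1_{B(x,r)}G_L\|$ over dyadic $r\le L$ and over $x$ in a grid of spacing about $r/2$. Let $Q=\|1_{B(x,r)}G_L\|$ at the maximum. We are done if $Q\le2\Theta r$ or $Q\le L^{1-\theta}$, so assume that neither holds.

Take a maximizing unit vector $f_0$ and put $\psi=G_Lf_0/Q$. This function satisfies both conditions on $\psi$ in Lemma 4. If $r<\sigma^{-1/2}$, the identity $\psi=\varphi-g_{L_1}(U\psi-f_0/Q)$ and (13) give $\|\psi\|_{B(x,r)}=o(1)$, which is false. Thus $r\ge\sigma^{-1/2}$.

Lemma 4 now applies to $\psi$ with any sparse potential $V'$ such that $\|V'-V\|_\infty\le1/r$, because the changes of potential and energy can be included in $f$. For each $(x,r)$ we construct such a $V'$ with the law of $V$.

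If $r\le\sigma^{-3}$, divide the range of $V_y$ into equal intervals of length between $1/2r$ and $1/r$. Resample each $V_y$ within its interval. Given $V'$, the $V_y$ are independent with densities at most $2r$. Moreover, one of the site vectors $e$ in $B(x,r)$ has $|\langle e,\psi\rangle|\ge c\sigma^3$.

If $r>\sigma^{-3}$, put $p=\sigma^3$. Up to a total variation error $e^{-c/p^2}$ per site, the box law is a mixture. With probability $1-p/\sqrt3$ it equals $Y_y+p^2\xi_y$, where $Y_y$ is uniform on $[-\sqrt3+p,\sqrt3-p]$ and $\xi_y$ is standard Gaussian. Let $S$ be the set of sites of this kind in $B(x,4r)$. Obtain $V'$ by resampling the mean of $\xi$ over $S$.

Except with probability $N_*^{-10}$, we then have $\|V'-V\|_\infty\le1/r$, and $S$ omits at most $Cpr^2$ sites. Given $V'$ and all the other variables, $V$ varies by a multiple of $1_S$ whose density is at most $Cr/p^2$. Lemma 4 and (3) show that one of the vectors $e=\ell\mathcal A(b-\cdot)1_S$ has $|\langle e,\psi\rangle|\ge c\sigma^{1/2}$, since the sites outside $S$ contribute only $O(\sigma)$.

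In both cases $(x,r)$ is a well for $V'$, and

$$Q^2\le\sigma^{-C}\eta^{-1}\sum_e\operatorname{Im}\langle e,G_Le\rangle,$$

where the sum has at most $\sigma^{-C}$ vectors of bounded norm. By spectral averaging, each term has conditional expectation at most $\sigma^{-C}r$ given $V'$. Apply Markov's inequality and Lemma 3, and sum over $x$ and $r$. The failure probability is at most

$$N_*^{-5}+\sigma^{-C}\sum_r\Big(\frac Lr\Big)^2\frac{rL}{L^{2-2\theta}}\,\frac r{N_*^{1-5\delta}}\le N_*^{-\theta},$$

because $L^{1+2\theta}\le N_*^{1-2\theta}$. ∎

*Proof of the Proposition.* Lemmas 3–5 used only scales below $\sigma^{1/2}L$, so they are available at the new scale. Fix $u$, and put $\kappa=\sigma^{-\delta/8}$ and $A=\kappa u/\sigma$. Assume first that $L>A$, and take cells at scale $\ell=L/A$. The disc $|z-z_L|\le Ru/L$ lies within $O^*(\sigma/\kappa\ell)$ of $z_\ell$.

Discard events of total probability $Ce^{-u^2/\sigma^2}$, using (6) and Lemma 5. We may then assume the bound of Lemma 5, and that $\sum'u_b^2\lesssim u^2$. We may also assume that there are at most $\sigma^{-6\delta}$ bad cells, and none if $u\le\sigma^{3\delta}$. The sum of $u_b^2$ over the cells that are not bad is $O^*(\kappa^2u^2)$.

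Take $f=0$ and $\|\varphi\|_L=\|v\|_L=1$, so that $\mu=T_L\varphi$. Both test functions have local norm $O^*(1/A)$. Lemma 5 and (7) give $\sum n_b^2\lesssim1$ and $n_b\lesssim A^{-\theta}$. Hence $\sum_{\rm bad}n_b\le u^2$ and $\sum q_b\lesssim\kappa u$. By (3) and (10), $\|\Phi-\varphi\|_\ell\lesssim\kappa u$.

Now sum (8) over the cells. Replacing $\Phi$ by $\varphi$ costs $O^*(\kappa^2u^2/L)$. The bad cells cost $O^*(u^2/L)$, and the other atypical cells cost $O^*(\sum'u_b/AL)=O^*(u/\kappa L)$. Therefore

$$\|T_L-\tilde T_\ell\|_L\lesssim u/\kappa L.\tag{17}$$

The mean of $\tilde T_\ell$ is the multiplier $c_1$. By (11) and evenness, it differs from $m_\ell$ by $O^*(\sigma/AL)$ in this norm. Lemma 2 then gives

$$\|\mathbb E\tilde T_\ell+(z-z_L)/Z_L\|_L\lesssim u/\kappa L.\tag{18}$$

It remains to control the fluctuation. Since $\|\tilde T_\ell\|_\ell\lesssim\kappa u/L$, momenta with $L|K|>\kappa^{2/3}$ contribute $O^*(\kappa^{-1/3}u/L)$.

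For the other momenta let $X=M\langle e_K,\tilde T_\ell e_{K'}\rangle$, where $M$ is the side of the torus. This is a sum of $O^*(A^2)$ terms of size $O^*(\sigma/A)$, with bounded dependency degree. At $z=z_\ell$ its variance is $(1+o(1))\sigma_L^2$, by (11) and Lemma 2. The same holds throughout the disc, since Cauchy's estimate changes each term by only $O^*(\sigma/\kappa A)$.

For $|s|\le u/\sigma_L^2$, the error in (2) is $O^*(s^2\sigma^2/\kappa)$. Applying (2) to the real and imaginary parts gives

$$\mathbb P(|X-\mathbb EX|>uR^{-5/2})\le4\exp(-cu^2/R^5\sigma^2).$$

Take a union bound over the momenta and a net of values of $z$, which makes $\sigma^{-C}$ choices in all. Off this event, the low momenta contribute at most

$$\frac{Cu}{MR^{5/2}}\sum_K(1+L|K|)^{-4}\le\frac{Cu}{LR^{1/2}}.$$

This proves the condition on $T_L$ in (A). For (B), use $X=\langle v,\tilde T_\ell1\rangle$. Its terms obey the same bound, and its variance is at most $(1+o(1))\sigma_L^2$. Equations (17), (18) and (2), with $s=\pm u/\sigma_L^2$, give (B).

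To bound $G_L$, take $\varphi=0$, $\|f\|=1$ and $z=z_L$. As above, $\sum u_bn_b\lesssim\kappa uL$. We estimate $\Phi=-\Gamma\mu$ by testing $\mu$ against $v=\ell^k\nabla^k\Gamma h$, with $k\le2$ and $\|h\|=1$. These functions have $\|v\|_\ell\le CL$ and $\|v\|_{\ell,b}\lesssim\ell$. So (8) and (10) give $\|\Phi\|_\ell\le CL+o(L)$. Then (9) gives $\|\psi\|\le C'L$, with $C'$ independent of $\Lambda$. Choosing $\Lambda\ge C'$ closes the induction in this case.

Finally let $L\le A$, which includes the initial scales. Here $L\|U\|\lesssim\kappa u\ll1$. The Neumann series gives $\|G_L\|\le CL$ and $T_L=\sigma V-z+O^*(\kappa^2u^2/L)$. The preceding estimates apply with $\sigma V-z$ in place of $\tilde T_\ell$. Instead of (2) we use $\mathbb Ee^{sV_y}\le e^{s^2/2}$, which holds for the box law. ∎

*Proof of the Theorem.* (i) Choose $t_0>t$ and $L=N/10R$, and put $\mathcal E_*=E_0-2\pi Jz_L$. With probability tending to one, the torus is $R^4\sigma$-good. Then $T_L$ is analytic for $|z-z_L|\le1/(2\Lambda L)$, with $\|T_L\|_L\le C/L$. At $z=z_L+i/N$, Taylor's formula and (5) give

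$$T_L=\tau+\mathcal R,\qquad\tau=-\frac i{NZ_L},\qquad\|\mathcal R\|_L\le\frac C{RN}.$$

Restore the remaining jumps, $h=\omega_L-\omega$. The resolvent identity reads

$$(H-z)^{-1}=G_L+G_L\omega_L\,\mathcal G(1+\mathcal R\mathcal G)^{-1}\omega_LG_L,\qquad\mathcal G=\frac h{\omega\omega_L+\tau h}.$$

The kernel of $h$ is smooth on the scale $L$, so $|\mathcal G(K)|\le C(|K|+1/N)^{-1}(1+L|K|)^{-8}$. With an error $O(N/R)$ we may therefore drop the first term, drop $\mathcal R$, and replace $G_L\omega_L$ by $W_L$.

Put $\Psi_k=Z^{1/2}W_Le_K$. For any fixed $k_0$ we obtain, in operator norm,

$$\big(N(H-z_L)-i\big)^{-1}=\sum_{|k|\le k_0}\frac{|\Psi_k\rangle\langle\Psi_k|}{2\pi Z|k|-i}+O(1/k_0)+o(1).\tag{19}$$

By (5), the $\Psi_k$ are asymptotically orthonormal. Thus (19) gives the convergence of the levels and of their spectral projections. The identity $W_L=1-g_LT_L(z_L)$ gives $\langle e_{K'},\Psi_k\rangle\to Z^{1/2}\delta_{KK'}$, which proves the claim about the weights.

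For smooth real $\chi$ on the unit torus,

$$[W_L,\chi]=G_L[\omega_L,\chi](1-W_L).$$

This is $O(L/N)$ when applied to $e_0$. By (5), $\|\chi\Psi_0\|^2\to\int\chi^2$, which proves uniform filling.

(ii) If $t\ge1$, define $\mathcal E_*$ from $z_L$ at $L=N_*^{t_0}$, and let $t_0$ increase to $1$ sufficiently slowly. Fix $s$ and a large number $a$. Put $M=\lceil N_*^s\rceil$, $\eta=a/M$ and $z=z_{M/10R}+i\eta$.

Tile all but a vanishing fraction of the lattice with squares $S$ of side $M$. Let $H^S$ be the full Hamiltonian on $S$ made periodic, and let $\psi^S=(H^S-z)^{-1}1$. Then $\|\psi^S\|\le M/\eta$. By (i), $-i\eta M^{-2}\langle1,\psi^S\rangle\to(1-s)^{1/4}$ in probability, and hence in mean.

Cut each $\psi^S$ off smoothly in a boundary layer of width $M/\sqrt a$, and add the results. The commutators and the jumps between squares have norm $O(\sqrt a/M)$. The layers occupy a fraction $O(a^{-1/2})$ of the lattice. The sum therefore differs from $(H-z)^{-1}1$ by $O(a^{-1/4}N/\eta)$. With $x_\nu$ the eigenvalues of $H$, it follows that

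$$\sum_\nu\frac{\eta^2F_\nu}{(x_\nu-\operatorname{Re}z)^2+\eta^2}=(1-s)^{1/4}+O(a^{-1/4})+o(1).$$

The center $\operatorname{Re}z$ lies within $o(\eta)$ of the one defining $\mathcal E_*$. Use this relation with exponents slightly below and slightly above $s$. Up to $o(1)$, the two Lorentzians bound the indicator of the window in (ii) from above and below. Letting $a\to\infty$ and both exponents tend to $s$ proves (ii).

(iii) Take a fine partition of $(0,\min(t,1))$. By (ii), the weight outside the widest window is small, and so is the weight between any two consecutive windows. If $t\ge1$, the narrowest window also has small weight. If $t<1$, its weight is close to $Z$, and by (i) a single state carries $Z+o(1)$. ∎

Three limitations should be noted. The theorem is asymptotic in $\Delta/J$. It does not assert that the extended state is the uppermost one, and the qualitative picture suggests that bound levels lie above it when $t>1/2$. For $t\ge1$ it excludes a superradiant state but does not prove localization.

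For $N=96$, the size used in the multifractal analysis of Ref. [4], the condition $t=1$ gives $\Delta\simeq12.8J$, close to the threshold of about $13J$ reported there. Such disorder is not weak, so this agreement is not a test of the theorem.

In summary, the Bloch-like excitons proposed in Ref. [4] exist as exact extended eigenstates when $\Delta^2\ln N/J^2$ stays below $24\pi^3$, despite the rare wells. Their plane-wave weight and their level spacing are both reduced by the factor $[1-\Delta^2\ln N/(24\pi^3J^2)]^{1/4}$, which vanishes continuously at the threshold. Beyond it, and in particular in the thermodynamic limit at weak disorder, the $K=0$ wave is shared among many eigenstates. Its oscillator strength then forms an exponentially narrow line with the shape given in (ii).
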